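# On extrema of two-dimensional stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Wiener–Hopf equation for a planar strictly stable process in a wedge. The index $\alpha\in(0,2)$, the angle and the Lévy measure are arbitrary, provided the jumps are not confined to a half-plane. We factorize the characteristic exponent on one half of the frequency plane, which turns the problem into a scalar difference equation with an explicit potential. This gives the Mellin transforms of the Green function and of the hitting distribution of a convex wedge. It also determines the critical moment of the exit time from every non-convex wedge, and from every convex wedge charged by the Lévy measure. For two independent Cauchy processes we solve the difference equation in closed form.

## 1. Introduction

The extrema of a stable process on the line are well understood. The first passage time above a level has a tail of order $t^{-\rho}$, where $\rho$ is the positivity parameter [3, Chapter VIII]. Kuznetsov [13] expressed the Wiener–Hopf factors and the Mellin transform of the supremum through the double gamma function. To study the extrema of two dependent coordinates, one must replace the half-line by a wedge. For planar Brownian motion, Spitzer [17] showed that the exit time from a wedge of angle $\vartheta$ has a moment of order $s/2$ exactly when $s<\pi/\vartheta$.

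For processes with jumps even this exponent has resisted computation. In the isotropic case it was characterized by DeBlassie [9] through a degenerate partial differential equation, and by Bañuelos and Bogdan [1] as the degree of the Martin kernel. It enters as an unknown constant in limit theorems and in the construction of conditioned processes [4, 7, 14]. Its asymptotics are known for narrow cones [5] and as $\alpha\to2$ [19]. For the isotropic Cauchy process it can be read off from the classical solution, in Lamé functions, of the problem of a charged sector [15]. We know of no method that applies to a general Lévy measure.

The obstacle is that a function of two variables is usually not a product of two factors analytic in opposite tubes. Such a splitting is a hypothesis in [20], while the quarter-plane method of [10] relies on an algebraic kernel. Our starting point is that a homogeneous function does split on two of the four quadrants, by an integral of the type used in [8, 13]. What remains on the other two is a function $W$ of one variable. After a Mellin transform, $W$ becomes the potential in a second-order difference equation.

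We begin with notation. Let $X$ be a strictly $\alpha$-stable process in $\mathbb R^2$, $0<\alpha<2$, with $\mathbb E e^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$ and generator $\mathcal L=-\Psi(-i\nabla)$. **We assume that its Lévy measure $\nu$ is not concentrated on a closed half-plane bounded by a line through $0$.** This includes every symmetric process that does not live on a line.

The following facts are standard (see [16, §14] and [3]). The function $\Psi$ is homogeneous of degree $\alpha$, is locally Hölder of every order below $\min(1,\alpha)$, and has positive real part for $\xi\ne0$. Its argument satisfies
$$\arg\Psi(\xi)=\pi\alpha\big(\tfrac12-\mathbb P(\xi\cdot X_1>0)\big),\qquad \gamma:=\pi^{-1}\max|\arg\Psi|<\tfrac12. \tag{1.1}$$
Since $X_1$ has a bounded density,
$$\mathbb E_x\int_0^\infty|g(X_t)|\,dt\lesssim\int_0^\infty\min\big(\|g\|_\infty,\,t^{-2/\alpha}\|g\|_1\big)\,dt. \tag{1.2}$$
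Here $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. We also need a support property.

**(S)** *Given a polygonal path from $0$ to $y$ and $\varepsilon>0$, there is $t>0$ such that, with positive probability, $X$ stays within $\varepsilon$ of the path on $[0,t]$ and $|X_t-y|<\varepsilon$.*

To see this, approximate the path by finitely many short steps from the support of $\nu$, which is a cone that positively spans the plane. The jumps of $X$ above a small threshold reproduce these steps approximately with positive probability. The independent remainder stays small for a short time.

A linear map sends any wedge of angle less than $\pi$ to $Q=(0,\infty)^2$, and any wedge of angle in $(\pi,2\pi)$ to $Q^*=\mathbb R^2\setminus\overline Q$. Such maps preserve our class of processes. For $C\in\{Q,Q^*\}$ we define
$$\tau_C=\inf\{t\ge0:X_t\notin C\},\qquad \beta(C)=\sup\{s\ge0:\mathbb E_x\tau_C^{s/\alpha}<\infty\},\quad x\in C .$$
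By (S), $\mathbb P(X_1\in\pm Q)>0$, so both exit times are finite by the Hewitt–Savage law.

The time $\tau_C$ is monotone in each coordinate of the starting point. By scaling, the moment of order $s/\alpha$ is therefore either $O(|x|^s)$ everywhere or infinite on an open quadrant contained in $C$. In the second case (S) makes it infinite on all of $C$. Thus $\beta(C)$ does not depend on $x$. Scaling also shows that $\beta(Q)$ and $\beta(Q^*)$ are the critical orders of the negative moments of
$$\max_{j=1,2}\ \sup_{t\le1}(-X^j_t)\qquad\text{and}\qquad \sup_{t\le1}\ \min_{j=1,2}X^j_t .$$

Finally, we put
$$n_u=(e^{-u},e^u),\qquad n'_u=(-e^{-u},e^u),\qquad \rho(u)=\mathbb P(n_u\cdot X_1>0),\qquad \rho_\pm=\rho(\pm\infty).$$
Each coordinate of $X$ has jumps of both signs. Comparison with half-planes gives
$$\beta(Q)\ge\alpha(1-\rho_\pm),\qquad \beta(Q^*)\le\alpha\rho_\pm,\qquad 0<\alpha\rho_\pm,\ \alpha(1-\rho_\pm)<\min(1,\alpha). \tag{1.3}$$

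Section 2 constructs the partial factorization, and Section 3 uses it to solve the Wiener–Hopf equation. Sections 4 and 5 determine $\beta(Q^*)$ and $\min(\beta(Q),\alpha)$. Section 6 treats two independent Cauchy processes.

## 2. A partial Wiener–Hopf factorization

**Definition 1.** For $|\operatorname{Im}u|<\pi/2$ let
$$\ell(u)=\frac1{2\pi}\int_{\mathbb R}\frac{\ln|\Psi(n'_v)|}{\cosh(u-v)}\,dv,\qquad m(u)=\frac1{2\pi}\int_{\mathbb R}\big[\tanh(u-v)+\tanh v\big]\arg\Psi(n'_v)\,dv,$$
and set $\phi=e^{\ell+m}$, $\psi=e^{\ell-m}$. For real $u$ let
$$W(u)=|\Psi(n_u)|\,e^{-2\ell(u)}. \tag{2.1}$$

**Lemma 1.**

(i) *For real $u$ we have $\phi(u+i\pi/2)\overline{\psi(u+i\pi/2)}=\Psi(n'_u)$. In the strip $|\operatorname{Im}u|<\pi/2$,*
$$|e^{\ell(u)}|\asymp|\cosh(u/2)|^\alpha,\qquad |\operatorname{Re}m(u)|\le\gamma|\operatorname{Re}u|+O(1).$$

(ii) *There are constants $b_\pm$, equal to zero if $\alpha\le1/2$, such that for every $\delta<\min(1,\alpha)$*
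$$W(u)=1-b_\pm e^{-|u|}+O(e^{-2\delta|u|}),\qquad \rho(u)=\rho_\pm+O(e^{-2\delta|u|}),\qquad u\to\pm\infty .$$

(iii) *If $X$ is symmetric, then $0<W<1$.*

*Proof.* (i) For $|y|<\pi/2$, the function $x\mapsto\pi^{-1}\operatorname{Re}(1/\cosh(x+iy))$ is a probability density with uniformly exponential tails. As $y\uparrow\pi/2$, both this function and $\pi^{-1}\operatorname{Im}\tanh(x+iy)$ converge to the unit mass at $0$. Hence
$$2\operatorname{Re}\ell(u+i\pi/2)=\ln|\Psi(n_u')|,\qquad 2\operatorname{Im}m(u+i\pi/2)=\arg\Psi(n'_u),$$
which is the factorization. The estimate for $\ell$ follows from $\ln|\Psi(n'_v)|=\alpha|v|+O(1)$.

For real $u$, the kernel defining $m$ has constant sign and integral $2u$, so $|m(u)|\le\gamma|u|$. In the integral for $m(x+iy)-m(x)$, subtract $\arg\Psi(n'_x)$ from $\arg\Psi(n'_v)$. Uniform Hölder continuity then shows that this difference is bounded.

(ii) The statement about $\rho$ follows from (1.1). Let $z=e^u\to0$ and $g(w)=\ln|\Psi(1,w)/\Psi(1,0)|$. Then $|g(w)|\lesssim|w|^\delta$, the function $g$ grows logarithmically, and
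$$\ln W(u)=g(z^2)-\int_0^\infty g(-y^2)\,\Pi_z(dy),\qquad \Pi_z(dy)=\frac{2z\,dy}{\pi(y^2+z^2)}.$$
If $2\delta<1$, the integral is $O(z^{2\delta})$. If $1<2\delta<2$, it equals $b_-z+O(z^{2\delta})$, where
$$b_-=\frac2\pi\int_0^\infty g(-y^2)\,y^{-2}\,dy.$$
The case $u\to+\infty$ follows by exchanging the coordinates.

(iii) Write $\Psi(\xi)=\int|\theta\cdot\xi|^\alpha\,\nu_0(d\theta)$, with $\nu_0$ a measure on the unit circle. Subharmonicity in the right half-plane gives $\ln|\theta_1+\theta_2z^2|\le\int\ln|\theta_1-\theta_2y^2|\,\Pi_z(dy)$. Therefore, by Jensen's inequality,
$$W(u)\le\int\exp\Big[\int\ln\frac{|\theta_1-\theta_2y^2|^\alpha}{\Psi(1,-y^2)}\,\Pi_z(dy)\Big]\nu_0(d\theta)\le1 .$$
Equality would force the ratio to be independent of $y$ for $\nu_0$-almost every $\theta$. The process would then live on a line. $\square$

The function $W$ is often explicit. For the isotropic process in a wedge of angle $\vartheta<\pi$, the linear map produces $\Psi=(\xi_1^2+\xi_2^2-2\xi_1\xi_2\cos\vartheta)^{\alpha/2}$, and
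$$W(u)=\Big(\frac{\cosh u-\cos(\vartheta/2)}{\cosh u+\cos(\vartheta/2)}\Big)^{\alpha/2}. \tag{2.2}$$
For independent symmetric coordinates, $\Psi=|\xi_1|^\alpha+|\xi_2|^\alpha$, and
$$W(u)=(1+e^{2\alpha u})\,\Phi(e^u;2\alpha,\tfrac12)^2 .$$
Here $\Phi$ is the one-dimensional Wiener–Hopf factor, computed for all positive indices in [13, Theorem 4]. In particular, the factors with index between $2$ and $4$ acquire a probabilistic role.

## 3. Mellin transform of the Green function and of the hitting distribution

For $p,q\in Q$ write $e_p(x)=e^{-p\cdot x}$. The Green function of the quadrant is determined by
$$G(p,q)=\int_Qe_q(x)\,\mathbb E_x\Big[\int_0^{\tau_Q}e_p(X_t)\,dt\Big]dx .$$
The hitting distribution of the quadrant is determined by $h_p(x)=\mathbb E_x\,e_p(X_{\tau_{Q^*}})$. We will see that $\mu_p=-\mathcal Lh_p$ is a distribution supported in $\overline Q$. We denote its Laplace transform by
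$$G^*(p,q)=\langle\mu_p,e_q\rangle.$$
The Fourier transform of $h_p$ is then $G^*(p,i\xi)/\Psi(\xi)$. Both $G$ and $G^*$ are jointly homogeneous in $(p,q)$.

**Definition 2.** Let $A$ be the self-adjoint operator on $L^2(\mathbb R)$ with Fourier multiplier $\cosh(\pi l)$, that is,
$$Af(u)=\tfrac12\big[f(u+i\pi)+f(u-i\pi)\big].$$
For $s\in\mathbb C$ let
$$V_s(u)=W(u)\cos\pi\big(s-\alpha+\alpha\rho(u)\big),\qquad V^*_s(u)=\frac{\cos\pi\big(s-\alpha\rho(u)\big)}{W(u)} .$$
We write $R_s(u,v)$ and $R_s^*(u,v)$ for the kernels of $(A-V_s)^{-1}$ and $(A-V_s^*)^{-1}$, and for their analytic continuations in $s$.

Fix $0<\varepsilon<\frac12-\gamma$, and let $\mathcal S$ be the strip $|\operatorname{Re}s-\frac\alpha2+1|<\varepsilon$. By (1.1), the real parts of $-V_s$ and $-V_s^*$ are $\gtrsim\cosh(\pi\operatorname{Im}s)$ on $\mathcal S$. By the Lax–Milgram theorem, both kernels exist and are analytic there, and
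$$|R_s(u,v)|+|R^*_s(u,v)|\lesssim\int_{\mathbb R}\frac{dl}{\cosh\pi l+\cosh(\pi\operatorname{Im}s)}. \tag{3.1}$$
The right-hand side decays exponentially in $\operatorname{Im}s$.

**Theorem 1.** *For $u,v\in\mathbb R$ and $s\in\mathcal S$,*
$$\int_0^\infty G(\lambda n_v,n_u)\,\lambda^{\alpha-s-1}d\lambda=\frac{\pi^2R_s(u,v)}{\phi(u)\psi(v)}, \tag{3.2}$$
$$\int_0^\infty G^*(\lambda n_v,n_u)\,\lambda^{-s-1}d\lambda=\pi^2\phi(u)\psi(v)R^*_s(u,v). \tag{3.3}$$

We first put both problems in the same form. For $a=\pm\alpha$, let $H_a$ consist of the elements of the homogeneous Sobolev space $\dot H^{a/2}(\mathbb R^2)$ supported in $\overline Q$. Since $|a/2|<1$, this is a Hilbert space of distributions. Translation, mollification and truncation show that $C_c^\infty(Q)$ is dense in it.

**Lemma 2.** *Let $(\omega,a)$ be $(\Psi,\alpha)$ or $(1/\Psi,-\alpha)$. The equation*
$$\omega(-i\nabla)w=e_p\quad\text{in }Q \tag{3.4}$$
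*has a unique solution $w\in H_a$. It is $\mathbb E_x\int_0^{\tau_Q}e_p(X_t)\,dt$ in the first case and $\mu_p$ in the second.*

*Proof.* Uniqueness follows from $\operatorname{Re}\omega\asymp|\xi|^a$ and the density of $C_c^\infty(Q)$.

Let $C\in\{Q,Q^*\}$ and $g\in L^1\cap L^\infty$. Let $O_t$ be the time spent outside $C$ before $t$. By the Feynman–Kac formula,
$$w_j(x)=\mathbb E_x\int_0^\infty e^{-t/j-jO_t}g(X_t)\,dt$$
solves $(1/j-\mathcal L+j\mathbf 1_{C^c})w_j=g$ in $L^2$. Pairing with $w_j$ gives $\|w_j\|_{\dot H^{\alpha/2}}\lesssim\|g\|_{\dot H^{-\alpha/2}}<\infty$.

Each point of $C^c$ is the vertex of a translate of $Q$ or $-Q$ contained in $C^c$. By scaling and Blumenthal's law, $O_t>0$ for all $t>\tau_C$. Using (1.2), we see that $w_j$ converges boundedly to
$$U_Cg(x):=\mathbb E_x\int_0^{\tau_C}g(X_t)\,dt.$$
Hence $U_Cg$ belongs to $\dot H^{\alpha/2}$, vanishes outside $C$, and satisfies $-\mathcal LU_Cg=g$ in $C$.

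The choice $C=Q$, $g=e_p\mathbf 1_Q$ settles the first case. For the second, take a Schwartz function $\zeta_p$ equal to $e_p$ near $\overline Q$. Dynkin's formula gives $h_p=\zeta_p+U_{Q^*}\mathcal L\zeta_p$. Thus $h_p\in\dot H^{\alpha/2}$, $\mathcal Lh_p=0$ in $Q^*$, and $h_p=e_p$ in $Q$. This says that $\mu_p\in H_{-\alpha}$ solves (3.4). $\square$

*Proof of Theorem 1.* We treat both symbols together. For $\omega=1/\Psi$, the letters $\ell,m$ in this proof stand for the negatives of the functions in Definition 1. A tilde denotes the Laplace transform.

*Step 1: a description of $H_a$.* The function $(\sqrt{p_1}+\sqrt{p_2})^a$ is analytic for $\operatorname{Re}p_1,\operatorname{Re}p_2>0$, and its modulus is comparable to $|p|^{a/2}$. Multiplication and division by it send Laplace transforms of functions in $C_c^\infty(Q)$ into the Hardy space of this tube. By the Paley–Wiener theorem and density, multiplication defines an isomorphism of $H_a$ onto $L^2(Q)$.

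The Laplace transform of $x^{-1/2-ik}$ is $\Gamma(\frac12-ik)p^{-1/2+ik}$. We have $|\Gamma(\frac12-ik)|^2=\pi/\cosh\pi k$ and
$$2\cosh\pi k_1\cosh\pi k_2=\cosh\pi(k_1+k_2)+\cosh\pi(k_2-k_1).$$
Consequently $g\mapsto e^t\tilde g(e^tn_u)$ is an isomorphism of $L^2(Q)$ onto
$$\mathcal H=\Big\{f(t,u):\iint(\cosh\pi k+\cosh\pi l)\,|\mathcal Ff(k,l)|^2\,dk\,dl<\infty\Big\},$$
where $\mathcal F$ is the Fourier transform. Bounded analytic functions of $u$ in $|\operatorname{Im}u|<\pi/2$ are multipliers of $\mathcal H$. For $w\in H_a$ put
$$F(t,u)=e^{(1+a/2)t}\,\tilde w(e^tn_u).$$
By Lemma 1(i), the map $w\mapsto e^\ell F$ is an isomorphism of $H_a$ onto $\mathcal H$.

*Step 2: the quadratic form.* Equation (3.4) means that $B(w,w')=\overline{\tilde w'(p)}$ for all $w'\in H_a$, where
$$B(w,w')=\frac1{4\pi^2}\int_{\mathbb R^2}\omega(\xi)\,\tilde w(i\xi)\overline{\tilde w'(i\xi)}\,d\xi .$$
Parametrize the four quadrants by $\xi=\pm e^tn_u$ and $\xi=\pm e^tn'_u$, so that $d\xi=2e^{2t}dt\,du$. The point $i\xi$ has coordinates $(t\pm i\pi/2,u)$ in the first case and $(t,u\pm i\pi/2)$ in the second.

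Set $f=e^{\ell+m}F$ and $f'=e^{\ell-m}F'$, and suppose both belong to $\mathcal H$. On the quadrants $\xi=\pm e^tn_u'$ the factorization absorbs the symbol. Their contribution to $B$ is
$$\frac1{2\pi^2}\sum_\pm\iint f\big(t,u\pm\tfrac{i\pi}2\big)\overline{f'\big(t,u\pm\tfrac{i\pi}2\big)}\,dt\,du=\frac1{\pi^2}\langle Af,f'\rangle .$$
On the other two quadrants take the Fourier transform in $t$, with dual variable $k$. The shifts become multiplication by $e^{\mp\pi k/2}$. The contribution is $\pi^{-2}\langle\mathcal Vf,f'\rangle$, where $\mathcal V$ multiplies by
$$\tfrac12e^{-2\ell(u)}\big[\omega(n_u)e^{-\pi k}+\overline{\omega(n_u)}e^{\pi k}\big].$$
Put $s=\frac\alpha2-1-ik$. By (1.1), this multiplier equals $-V_s(u)$ when $\omega=\Psi$ and $-V_s^*(u)$ when $\omega=1/\Psi$. We have shown that
$$B(w,w')=\pi^{-2}\langle(A+\mathcal V)f,f'\rangle. \tag{3.5}$$

*Step 3: the solution.* Let $p=e^{t_0}n_v$. The form of $A+\mathcal V$ is bounded and coercive on $\mathcal H$, and point evaluations are continuous on $\mathcal H$. Hence there is a unique $f\in\mathcal H$ with
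$$(A+\mathcal V)f=\pi^2e^{-(1+a/2)t_0}e^{m(v)-\ell(v)}\,\delta_{(t_0,v)} .$$

We must check that $e^{-m}f\in\mathcal H$, and we use the argument of Combes and Thomas [6]. Conjugation by $e^{zu}$ replaces $\cosh\pi l$ by $\cosh\pi(l+iz)$. The form remains coercive for $|\operatorname{Re}z|<\frac12$. The solution of the conjugated equation is analytic in $z$ and equals $e^{zu}f$ for imaginary $z$, hence for all such $z$. Taking $\gamma<z<\frac12$ gives $\cosh(zu)f\in\mathcal H$, and Lemma 1(i) yields $e^{-m}f\in\mathcal H$.

By Step 1, $f$ comes from some $w\in H_a$. Formula (3.5) gives $B(w,w')=\overline{\tilde w'(p)}$ whenever $f'\in\mathcal H$. Such $w'$ are dense, as one sees by multiplying $e^\ell F'$ by $e^{-u^2/j}$ and letting $j\to\infty$. So $w$ solves (3.4).

For $\omega=\Psi$, Lemma 2 now gives
$$G(\lambda n_v,n_u)=\frac{\pi^2}{\phi(u)\psi(v)}\cdot\frac1{2\pi i}\int_{\operatorname{Re}s=\alpha/2-1}R_s(u,v)\,\lambda^{s-\alpha}\,ds .$$
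By (3.1) the contour can be moved anywhere in $\mathcal S$, and Mellin inversion gives (3.2). The symbol $1/\Psi$ gives (3.3) in the same way. $\square$

The kernels in Theorem 1 are sums of explicit series. For $0<\operatorname{Re}\kappa<2$, the operator $(A-\cos\pi\kappa)^{-1}$ is convolution with
$$r_\kappa(x)=\frac{\sinh((1-\kappa)x)}{\pi\sin(\pi\kappa)\sinh x}; \tag{3.6}$$
see [12, 3.983]. In particular, $A^{-1}$ has kernel $1/(2\pi\cosh(x/2))$. Given $s\in\mathcal S$, choose $M>0$ so large that $|M+V_s|\le M$. Then
$$(A-V_s)^{-1}=\sum_{j\ge0}\big[(A+M)^{-1}(M+V_s)\big]^j(A+M)^{-1}$$
converges geometrically, and likewise for $V_s^*$. The operator $A^{-1}$ is the Carleman operator in logarithmic coordinates. Perturbations of $A$ and $A^{-1}$ have been studied for other purposes in [18, 22].

## 4. Exit exponent of a non-convex wedge

**Theorem 2.** *The exponent $\beta(Q^*)$ is the smallest $s>\frac\alpha2-1$ at which the bottom of the spectrum of $A-V^*_s$ equals zero. If $X$ is symmetric, then*
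$$\beta(Q^*)=\frac\alpha2-\frac1\pi\arccos\frac1\Lambda, \tag{4.1}$$
*where $\Lambda$ is the norm on $L^2(\mathbb R)$ of the integral operator with kernel*
$$\frac1{2\pi\sqrt{W(u)W(v)}\,\cosh\frac{u-v}2}. \tag{4.2}$$

The proof uses Landau's theorem [21, Chapter II, §5]: if $J\ge0$ and $\int_0^1J(\lambda)\lambda^{-s-1}d\lambda$ has a finite abscissa of convergence, then that abscissa is a singular point. We also need to pass from moments of the exit time to the quantities in Theorem 1.

**Lemma 3.** *Let $0<s<\alpha$.*

(i) *For $x,p,q\in Q$, the moment $\mathbb E_x\tau_Q^{s/\alpha}$ is finite if and only if $\int_0^1G(\lambda p,q)\lambda^{\alpha-s-1}d\lambda<\infty$.*

(ii) *For $x\in Q^*$, the moment $\mathbb E_x\tau_{Q^*}^{s/\alpha}$ is finite if and only if $\mathbb E_x|X_{\tau_{Q^*}}|^s$ is finite. In that case the latter is $O(|x|^s)$.*

*Proof.* Write $\tau=\tau_C$, and let
$$\sigma_r=\inf\{t:|X_t-X_0|>r\},\qquad T(x,r)=\mathbb E_x[\tau\wedge\sigma_r].$$
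Dynkin's formula for a smooth cutoff at scale $r$ gives $\mathbb P_x(\sigma_r\le\tau)\lesssim r^{-\alpha}T(x,r)$. Counting jumps longer than $2r$ gives the reverse bound. Moreover,
$$\mathbb E_x[\tau\wedge r^\alpha]\le T(x,r)+r^\alpha\mathbb P_x(\sigma_r\le\tau),\qquad T(x,r)\le\mathbb E_x[\tau\wedge r^\alpha]+\mathbb P_x(\tau>r^\alpha)\,\mathbb E\sigma_{2r}.$$
Since $\mathbb E\sigma_{2r}\asymp r^\alpha$, we obtain
$$r^\alpha\,\mathbb P_x(\sigma_r\le\tau)\asymp T(x,r)\asymp\mathbb E_x[\tau\wedge r^\alpha]. \tag{4.3}$$
The integral of the last expression against $r^{s-\alpha-1}dr$ over $(0,\infty)$ is a constant multiple of $\mathbb E_x\tau^{s/\alpha}$.

(i) Split $\mathbb E_x\int_0^\tau e_{\lambda p}(X_t)\,dt$ at $\sigma_{1/\lambda}$. By (1.2) and (4.3) it is $\lesssim T(x,1/\lambda)$. It is also $\gtrsim T(x,1/\lambda)$ when $|x|\le1/\lambda$. Now integrate in $\lambda$ and $x$, recalling that a finite moment of order $s/\alpha$ is $O(|x|^s)$.

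(ii) By (4.3), $\mathbb E_x\sup_{t\le\tau}|X_t-x|^s\asymp\mathbb E_x\tau^{s/\alpha}$. This proves one implication and the bound. Property (S), compactness of the unit circle and scaling give
$$\inf_{y\ne0}\mathbb P_y(|X_\tau|>|y|/2)>0.$$
The strong Markov property then gives $\mathbb P_x(|X_\tau|>r/4)\gtrsim\mathbb P_x(\sigma_r\le\tau)$ for $r\ge2|x|$, which proves the converse. $\square$

*Proof of Theorem 2.* Write $\beta=\beta(Q^*)$. The bottom of the spectrum of $A-V^*_s$ is continuous in real $s$ and positive at $s=\frac\alpha2-1$. It is nonpositive at $s=\alpha\rho_\pm$, because then $V_s^*(\pm\infty)=1$. So its first zero $s_0$ exists, and $s_0\le\alpha\rho_\pm$. The kernels $R_s^*(u,v)$ are analytic near the interval $[\frac\alpha2-1,s_0)$.

Let $\widehat{\mathcal L}$ be the generator of $-X$. Suppose $\zeta\in C^2(\mathbb R^2)$ decays rapidly together with its first two derivatives. Then $\int\widehat{\mathcal L}\zeta=0$, and $\int(1+|x|^s)|\widehat{\mathcal L}\zeta|\,dx<\infty$ for $0\le s<\alpha$. Therefore
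$$\langle\mu_{\lambda p},\zeta\rangle=\int_{\mathbb R^2}(1-h_{\lambda p})\,\widehat{\mathcal L}\zeta\,dx. \tag{4.4}$$
The left-hand side depends only on the restriction of $\zeta$ to $Q$, since $C_c^\infty(Q)$ is dense in $H_{-\alpha}$.

To prove $\beta\ge s_0$, take
$$\zeta(x)=\mathbf 1_Q(x)\prod_{j=1,2}e^{-x_j}(1-e^{-x_j})^3 .$$
The left-hand side of (4.4) is then a finite linear combination of functions $G^*(\lambda p,q)$. On $Q^*$ we have $\widehat{\mathcal L}\zeta(x)=\int\zeta(x-y)\,\nu(dy)\ge0$, and this function is not almost everywhere zero. Put
$$J(\lambda)=\int_{Q^*}(1-h_{\lambda p})\,\widehat{\mathcal L}\zeta\,dx\ge0 .$$
For $0<s<1$, the integral $\int_0^\infty(1-e^{-\lambda y})\lambda^{-s-1}d\lambda$ is a multiple of $y^s$. Lemma 3(ii) thus shows that $\int_0^1J(\lambda)\lambda^{-s-1}d\lambda$ has abscissa of convergence $\beta$.

The part of (4.4) coming from $Q$ is $O(\lambda^s)$ as $\lambda\to0$, for every $s<\min(1,\alpha)$. By (3.3), the transform of $J$ therefore continues analytically along the real axis up to $s_0$. Landau's theorem gives $\beta\ge s_0$.

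Suppose now that $\beta>s_0$. Take $\zeta=\zeta_q$ in (4.4). This shows that $G^*(\lambda p,q)$ is bounded and, by Lemma 3(ii), is $O(\lambda^s)$ for $0<s<\beta$. By (3.3), every $R_s^*(u,v)$ is then analytic at $s_0$.

On the other hand, (1.3) gives $0<\alpha\rho_\pm-s_0<2$, so $V^*_{s_0}(\pm\infty)<1$. The essential spectrum of $A-V^*_{s_0}$ is therefore bounded away from zero, and zero is an isolated eigenvalue of finite multiplicity. By the analytic Fredholm theorem, $(A-V_s^*)^{-1}$ has a pole at $s_0$. Its kernel has a pole for some $(u,v)$, which is a contradiction.

If $X$ is symmetric, then $V^*_s=W^{-1}\cos\pi(s-\frac\alpha2)$. The first zero occurs when
$$\cos\pi\big(s-\tfrac\alpha2\big)\,\big\|W^{-1/2}A^{-1}W^{-1/2}\big\|=1,$$
which is (4.1). $\square$

Formula (4.1) is consistent with Spitzer's result. Put $\alpha=2$ in (2.2) and $\beta=\pi/(2\pi-\vartheta)$. The positive function
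$$f(u)=\frac{\cosh\beta u}{\cosh u+\cos(\vartheta/2)}$$
is analytic for $|\operatorname{Im}u|\le\pi$ and satisfies $Af=W^{-1}\cos(\pi(1-\beta))f$. Thus (4.1) returns this $\beta$.

The formula also gives a comparison principle of Slepian type. Among symmetric processes of a given index, increasing $\Psi$ where $\xi_1\xi_2>0$ and decreasing it where $\xi_1\xi_2<0$ increases $W$, and hence $\beta(Q^*)$.

## 5. Exit exponent of a convex wedge

For the quadrant, the relevant solution of the difference equation no longer decays. Using (1.3), fix $\delta$ with
$$\max_\pm\{\alpha\rho_\pm,\ \alpha(1-\rho_\pm)\}<\delta<\min(1,\alpha),$$
and put $\kappa_\pm=s-\alpha(1-\rho_\pm)$. Let $P=(A+1)^{-1}$, which is convolution with $r_1(x)=x/(\pi^2\sinh x)$. For continuous $f=O(e^{\delta|u|})$ we interpret the equation
$$f(u+i\pi)+f(u-i\pi)=2V_s(u)f(u) \tag{5.1}$$
as $f=P[(1+V_s)f]$.

**Theorem 3.** *The number $\min(\beta(Q),\alpha)$ is the smallest $s\in(0,\alpha]$ for which (5.1) has a nonzero solution satisfying, with some constants $d_\pm$,*
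$$f(u)=d_\pm e^{\kappa_\pm|u|}\big(1+\tfrac12b_\pm e^{-|u|}\big)+O(e^{-\delta|u|}),\qquad u\to\pm\infty. \tag{5.2}$$
*If $\nu(Q)>0$, this number equals $\beta(Q)$.*

For symmetric processes the condition becomes a single equation whose terms are convergent series.

**Theorem 4.** *Let $X$ be symmetric. For $0<\kappa<\min(1,\alpha)$ put $c=\cos\pi\kappa$, $U=1-W$, $E_\pm(u)=e^{\pm\kappa u}$, and*
$$Z_\pm=E_\pm-\sum_{j\ge0}c^{\,j+1}(A^{-1}W)^jA^{-1}(UE_\pm),\qquad N_{ij}=c\int_{\mathbb R}E_iUZ_j\,du\quad(i,j=\pm).$$
*For $\kappa\ge\frac12$, the terms $c\int e^{\pm2\kappa u}U\,du$ are defined by analytic continuation in $\kappa$. Then $\min(\beta(Q),\alpha)=\frac\alpha2+\kappa$, where $\kappa$ is the smallest positive root of*
$$(\pi\sin\pi\kappa-N_{+-})^2=N_{++}N_{--}. \tag{5.3}$$

*Proof of Theorem 3.* Let $\beta'=\min(\beta(Q),\alpha)>0$. The function $G(\lambda p,q)$ is positive and decreasing in $\lambda$. By Lemma 3(i), the right abscissa of convergence of (3.2) is $\beta'$. Thus $R_s(u,v)$ is analytic for $\frac\alpha2-1\le\operatorname{Re}s<\beta'$, with bounds locally uniform in $u,v$. By Landau's theorem it is singular at $\beta'$ for all $u,v$.

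We use the classical index theorem for convolution operators on a half-line [11, Chapter I]. The identity plus such an operator, with integrable kernel, is Fredholm if its symbol does not vanish. Its index is then minus the winding number of the symbol.

Let $L^2_\delta=\{g:e^{\delta|u|}g\in L^2\}$. On both $L^2$ and $L^2_\delta$, the operator $(A-V_s)P=1-(1+V_s)P$ differs by a compact operator from the direct sum of two half-line operators. Their symbols are
$$\frac{\cosh\pi l-\cos\pi\kappa_\pm}{\cosh\pi l+1}. \tag{5.4}$$
On $L^2$ these are evaluated for real $l$, and they do not vanish if $-2<\operatorname{Re}\kappa_\pm<0$. So the $L^2$ inverse of $A-V_s$ continues meromorphically from $\mathcal S$ up to $\operatorname{Re}s<\min_\pm\alpha(1-\rho_\pm)$.

On $L^2_\delta$ the symbols are evaluated on $|\operatorname{Im}l|=\delta$. Let $\mathcal D$ be the strip where both $|\operatorname{Re}\kappa_\pm|<\delta$; it contains $[0,\alpha]$. For $s\in\mathcal D$, each symbol is even and has two zeros and no poles between the lines $\operatorname{Im}l=\pm\delta$. Each half-line therefore contributes index $-1$.

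We restore the index by adding two functions. Let $\chi(u)=\pi^{-1/2}\int_{-\infty}^ue^{-x^2}dx$ and
$$y_\pm(u)=\chi(\pm u)\,e^{\pm\kappa_\pm u}\big(1+\tfrac12b_\pm e^{\mp u}\big).$$
Since $Ae^{zu}=\cos(\pi z)e^{zu}$, Lemma 1(ii) gives $(A-V_s)y_\pm=O(e^{(\operatorname{Re}\kappa_\pm-2\delta)|u|})$. Hence $(A-V_s)y_\pm\in L^2_\delta$. Define
$$I_s(g,d_+,d_-)=Pg+d_+y_++d_-y_-,\qquad T_s=(A-V_s)I_s:\ L^2_\delta\oplus\mathbb C^2\to L^2_\delta .$$
Then $T_s$ is an analytic family of Fredholm operators of index zero on $\mathcal D$. The map $I_s$ is injective, because $Pg=O(e^{-\delta|u|})$.

For $s$ near $0$, the range of $I_s$ lies in the domain of $A$. There $T_s$ is invertible whenever $A-V_s$ is, and $I_sT_s^{-1}$ agrees with $(A-V_s)^{-1}$. By the analytic Fredholm theorem, $T_s^{-1}$ is meromorphic on $\mathcal D$, with poles exactly where $T_s$ has a kernel. The resolvent identity gives
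$$R_s(\cdot,v)=r_1(\cdot-v)+I_sT_s^{-1}\big[(1+V_s)\,r_1(\cdot-v)\big]. \tag{5.5}$$
Since $R_s$ is singular at $\beta'$, the operator $T_{\beta'}$ has a kernel.

Conversely, suppose $T_s^{-1}$ has a pole at some $s_0\in(0,\beta')$. As $I_{s_0}$ is injective, there are $g\in C_c^\infty(\mathbb R)$ and $u$ such that
$$I_sT_s^{-1}g(u)=\int R_s(u,v)g(v)\,dv$$
has a pole at $s_0$. This contradicts the first paragraph. Thus $\beta'$ is the smallest positive $s$ at which $T_s$ has a kernel.

A kernel element gives a solution of (5.1)–(5.2). In the other direction, given such a solution, $f_0=f-d_+y_+-d_-y_-$ satisfies
$$f_0=P\Big[(1+V_s)f_0-\sum_\pm d_\pm(A-V_s)y_\pm\Big].$$
This is a kernel element for any slightly smaller $\delta$, and the preceding argument applies to that $\delta$ as well.

Finally, suppose $\nu(Q)>0$. With probability $\gtrsim1/t$, the process jumps before time $1\wedge\tau_Q$ to a point of $Q$ at distance at least $t^{1/\alpha}$ from the boundary. It then survives for time $t$ with probability bounded below. Hence $\beta(Q)\le\alpha$. $\square$

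*Proof of Theorem 4.* Put $\kappa=s-\frac\alpha2$, so that $V_s=cW$. By Lemma 1(iii), $A-cW$ is invertible on $L^2$ for $c\notin[1,\infty)$. Denote its inverse by $K_c$. For $|c|<1$ its Neumann series converges, and $Z_\pm=E_\pm-cK_c(UE_\pm)$.

For real $\kappa\in(-1,0)$,
$$\langle(A-cW)f,f\rangle\ge\frac{\pi^2}2\int|f'|^2+\int U|f|^2 .$$
Since $U>0$, the right-hand side controls $|f(u)|^2$ for each fixed $u$. So $R_s(u,u)$ stays bounded as $\kappa\uparrow0$. It is meromorphic by (5.5), hence regular at $\kappa=0$. Therefore $\beta'>\alp/2$.

For $-1<\operatorname{Re}\kappa<0$, writing $r$ for convolution with $r_{-\kappa}$, we have
$$R_s=r-c\,r\sqrt U\,\big(1+c\sqrt U\,r\sqrt U\big)^{-1}\sqrt U\,r. \tag{5.6}$$
The function $U$ decays exponentially. So, for some $\varepsilon_0>0$, the operator $\sqrt U\,r\sqrt U$ is an analytic Hilbert–Schmidt family for $-1<\operatorname{Re}\kappa<\varepsilon_0$, $\kappa\ne0$. Formula (5.6) persists there as an identity of meromorphic kernels.

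By (3.6),
$$r_{-\kappa}(u-v)=r_\kappa(u-v)-\frac{E_+(u)E_-(v)+E_-(u)E_+(v)}{\pi\sin\pi\kappa}.$$
For $0<\operatorname{Re}\kappa<\varepsilon_0$, using $r_\kappa$ alone in (5.6) would give $K_c$. The inversion formula for a perturbation of rank two therefore yields
$$R_s(u,v)=K_c(u,v)-\sum_{i,j=\pm}Z_i(u)\,(\mathcal N^{-1})_{ij}\,Z_j(v), \tag{5.7}$$
where
$$\mathcal N=\begin{pmatrix}-N_{++}&\pi\sin\pi\kappa-N_{+-}\\ \pi\sin\pi\kappa-N_{+-}&-N_{--}\end{pmatrix}.$$
In particular, $\det\mathcal N$ is not identically zero.

By Lemma 1(ii), $UE_\pm\in L^2$ for $0<\operatorname{Re}\kappa<\min(1,\alpha)$. In that strip $\int e^{\pm2\kappa u}U\,du$ continues with at most a simple pole at $\kappa=\frac12$, which is cancelled by $c$. Hence $Z_\pm$ and $\mathcal N$ are analytic there, and (5.7) holds throughout.

The functions $Z_\pm$ are linearly independent, because $Z_\pm-E_\pm\in L^2$. Thus some $R_s(u,v)$ has a pole precisely when $\det\mathcal N=0$. This is (5.3), and the first real pole is at $s=\beta'$. $\square$

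With (2.2), Theorems 2 and 4 give the exponent of [1, 9] for all $\alpha\in(0,2)$ and all angles in $(0,\pi)\cup(\pi,2\pi)$.

They also apply to singular Lévy measures. Let $Y^0,Y^1,Y^2$ be independent standard symmetric stable processes on the line. Then $X=(Y^0-Y^1,Y^0-Y^2)$ has
$$\Psi=|\xi_1|^\alpha+|\xi_2|^\alpha+|\xi_1+\xi_2|^\alpha,\qquad \nu(Q)>0.$$
Equation (5.3) gives the exponent for the time at which $Y^0$ loses the lead, and (4.1) gives the exponent for the time at which it first takes the lead. The Brownian versions of these problems are treated in [2].

## 6. Closed form for two independent Cauchy processes

**Theorem 5.** *If $\Psi(\xi)=|\xi_1|+|\xi_2|$, then $\beta(Q^*)$ is the unique root $\theta\in(0,\frac12)$ of*
$$\int_0^{\pi\theta}\frac{y\,dy}{\sin y}=\frac\pi2\ln\cot\frac{\pi\theta}2. \tag{6.1}$$

Numerically, $\theta\approx0.3069$. It is the critical moment of the first time at which two independent Cauchy processes are both nonnegative. For Brownian motions the corresponding value is $1/3$.

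*Proof.* The root exists and is unique because the left-hand side increases from $0$, while the right-hand side decreases from $\infty$ to $0$.

Here $e^{\ell(u)}=2\cosh(u/2)$, so $1/W=1+1/\cosh u$. Put
$$x=\pi\theta,\qquad c=\sin x,\qquad b=\cos x,\qquad \mu=\theta+\tfrac12.$$
We will construct a positive $f$ in the domain of $A$ with $Af=cf/W$. Schur's test then gives $\Lambda=1/c$, and (4.1) gives $\beta(Q^*)=\theta$.

Let $u_1=\operatorname{arcosh}(1/b)+i\pi/2$. Cut the half-strip $\operatorname{Re}u\ge0$, $0\le\operatorname{Im}u\le\pi$ along the segment $[i\pi/2,u_1]$. In the cut half-strip define, by continuation from the real axis,
$$\eta=\arcsin(c\tanh u),\qquad Y=\cosh u\cos\eta=\sqrt{1+b^2\sinh^2u},$$
$$\Omega(u)=\int_0^u\Big(\frac{cv}{\pi\cosh v}+\mu b\sinh v\Big)\frac{dv}{Y(v)},\qquad g(u)=\frac{\sqrt{\cosh u}\,\cosh\Omega(u)}{Y(u)} .$$
Differentiation shows that
$$\Omega(u)=\frac1\pi\int_0^uv\,d\eta(v)+\frac\mu2\ln\frac{(1-b)(\cos\eta+b)}{(1+b)(\cos\eta-b)}. \tag{6.2}$$

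We first evaluate $\Omega(u_1)$. Follow the real axis to $+\infty$, move up by $i\pi/2$, and return horizontally to $u_1$. Along this path $\eta$ increases from $0$ to $x$, and then from $x$ to $\pi/2$. The imaginary part of (6.2) at $u_1$ is
$$\tfrac12\big(\tfrac\pi2-x\big)+\tfrac\pi2\mu=\tfrac\pi2.$$
The real part is $L(x)/\pi+\mu\ln\tan(x/2)$, where
$$L(x)=\frac12\int_0^{\pi/2}\ln\Big|\frac{\sin x+\sin y}{\sin x-\sin y}\Big|\,dy=\frac12\int_0^{\pi/2}\ln\Big|\frac{\tan((x+y)/2)}{\tan((x-y)/2)}\Big|\,dy .$$
Since $L(0)=0$ and $L'(x)=-\ln\tan(x/2)$, we have
$$L(x)=-x\ln\tan\frac x2+\int_0^x\frac{y\,dy}{\sin y}.$$
Equation (6.1) therefore says exactly that $\Omega(u_1)=i\pi/2$.

It follows that both $\Omega-i\pi/2$ and $Y$ change sign when $u$ goes around $u_1$. As $\cosh\Omega=i\sinh(\Omega-i\pi/2)$, the function $g$ is analytic at $u_1$ and across the cut. At $i\pi/2$ the derivative $\Omega'$ has a simple pole with residue $\pm\frac12$, so both functions $\sqrt{\cosh u}\,e^{\pm\Omega}$ are analytic there.

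Thus $g$ is analytic near the whole closed half-strip. It is real on the real axis and even near $0$. By reflection it extends to an even analytic function near $|\operatorname{Im}u|\le\pi$. Since $\Omega(u)=\mu u+O(1)$ as $\operatorname{Re}u\to+\infty$, we have $g=O(e^{\theta|\operatorname{Re}u|})$.

For $u\ge0$, the difference $\Omega(u+i\pi)-\Omega(u)$ has derivative $i\eta'(u)$ and limit $i\pi\mu$ at infinity. It therefore equals $i\eta(u)+i\pi/2$. Under the same shift $Y$ changes sign and $\sqrt{\cosh u}$ is multiplied by $i$. Hence
$$g(u+i\pi)=\frac{\sqrt{\cosh u}\,\sinh(\Omega(u)+i\eta(u))}{Y(u)} .$$
In particular, $g(\pm i\pi)=0$ and $\operatorname{Im}g(u+i\pi)=c\tanh(u)\,g(u)$.

The function $f=g/\cosh(u/2)$ is consequently analytic in the closed strip, decays exponentially there, and is positive on $\mathbb R$. It lies in the domain of $A$, and
$$Af(u)=\frac{\operatorname{Im}g(u+i\pi)}{\sinh(u/2)}=c\tanh(u)\coth(u/2)f(u)=c\Big(1+\frac1{\cosh u}\Big)f(u).\qquad\square$$

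Two questions are left open. When $\nu(Q)=0$, Theorems 3 and 4 determine only $\min(\beta(Q),\alpha)$. Going further requires continuing $R_s$ past $s=\alpha$. Also, we have found the critical moments of the exit times but not their laws. For those one would need the symbol $q+\Psi$ with $q>0$, which is not homogeneous, so that the Mellin transform no longer separates the variables.
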